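\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{\textbf{Can Short Panels Get the Sign Right?\\ Feedback, Heterogeneous Slopes, and Optimal Rates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When slopes differ across units and the regressor responds to past outcomes, a short panel does not identify the mean slope. With a binary regressor one can still estimate an average with nonnegative weights. We determine how well any such average can be estimated when the regressor is continuous. Difference GMM with a fixed instrument list can have the wrong sign under every weighting matrix while all of its moment conditions hold. For bounded slopes and any smooth, light-tailed regressor density, we characterize the minimax risk up to logarithmic factors: it equals the best trade-off between negative weight and sampling noise available to a first-difference instrument. No nonlinear procedure improves on this rate by more than logarithmic factors, even if the errors are i.i.d.\ normal with known variance. For a Gaussian regressor the rate is $n^{-\rho^2/(1+\rho^2)+o(1)}$, where $\rho$ is the largest canonical correlation between past levels and future changes of the regressor. A feasible tail estimator attains it. With two periods, $\rho^2$ is the first-stage $R^2$.
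\end{abstract}

\newpage

\section{Introduction}

Applied work with short panels often faces two complications at once. Firms choose inputs in response to past output, so the regressor is only sequentially exogenous, and they differ in the return to those inputs, so the slope is heterogeneous. Either complication is manageable alone. With a common slope, the estimators of \citet{AH82} and \citet{AB91} converge at rate $n^{-1/2}$ given relevant instruments. Without feedback, the within estimator converges at that rate to a nonnegatively weighted average of the slopes. The two together are much more costly. Take five periods and a Gaussian AR(1) regressor with autocorrelation $0.9$. We show that the best rate at which \emph{any} nonnegatively weighted average of the slopes can be estimated is $n^{-4/27+o(1)}$. At that rate, halving the error requires about a hundred times as many units.

The problem goes back to \citet{Cham22}, first circulated in 1993, who showed that the mean slope is not identified under feedback. \citet{AB12} recovered averages for subpopulations when the regressor is binary, and \citet{Lee26} notes that their result leaves non-binary regressors uncovered. The survey of \citet{Bon25a} calls for methods that accommodate heterogeneity as the recent difference-in-differences literature does, without strict exogeneity. For a continuous regressor, this raises three questions. Does some choice of GMM weighting matrix give a convex average of the slopes? If none does, how accurately can such an average be estimated by any method at all? Which observable feature of the design governs that accuracy?

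We study the model $Y_t=A+BX_t+U_t$ with $T$ fixed, where the intercept $A$ and the bounded slope $B$ may depend on the regressor path in any way. An estimate is scored by its distance to the interval spanned by the individual slopes. Every convex average lies in that interval, so a lower bound for this loss applies to all of them at once, however their weights are chosen.

The answer to the first question is negative. Each difference-GMM estimand is a weighted average of slopes, and the weight of a unit is an observable function of its regressor path. If the regressor has full support, that function takes negative values. For every finite instrument list there is a population in which all slopes are positive and all moment conditions hold exactly at a negative coefficient (Proposition~\ref{prop:gmm}).

The answer to the second question is our main result. An instrument has a bias proportional to its share of negative weight, and a standard error. Let $\omega_n$ be the smallest sum of the two over all instruments. This quantity depends only on the distribution of the regressor. We prove that the minimax risk over all estimators equals $\omega_n$ up to powers of $\log n$ (Proposition~\ref{prop:minimax}). The upper bound needs only sequential mean independence and bounded conditional variances. The lower bound holds when the errors are i.i.d., independent of the heterogeneity, and drawn from a known density. It therefore covers lagged outcomes as instruments, the nonlinear moments of \citet{AS95}, likelihood methods, and deconvolution. Its key step constructs a feedback rule under which a population with two slopes reproduces a prescribed joint distribution of outcomes and regressors exactly (Lemma~\ref{lem:hide}).

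The answer to the third question has a closed form for Gaussian regressors with any mean and nonsingular covariance. The minimax exponent is $\rho^2/(1+\rho^2)$, where $\rho$ is the largest canonical correlation between the regressor's past levels and its future changes (Proposition~\ref{prop:gauss}). The estimator that attains it uses the units whose history predicts the direction of future changes almost perfectly. Under a common slope, the strength of the first stage affects the asymptotic variance. Under heterogeneous slopes it sets the rate of convergence.

The closest work studies identification in this model. \citet{Bon25b}, reviewed in \citet[Section~7]{Bon25a}, characterizes point-identified weighted averages, and the weights in Section~\ref{sec:gmm} have the form given there. \citet{Lee26} proves that the mean coefficient is unidentified in a two-period autoregression and derives bounds for general regressors. \citet{BDG25} characterize the moment conditions that are robust to feedback and give a random coefficient example with no informative ones. \citet{MTT24} give conditions under which a first-differenced IV coefficient on a binary treatment is a convex average. \citet{TY26} identify the distribution of random coefficients in a dynamic panel, using strictly exogenous covariates that are conditionally independent of the coefficients. To our knowledge, none of these papers gives an estimator with vanishing error for a convex average in our setting, or a lower bound on the rate.

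A second body of work interprets linear estimands through the signs of their weights \citep{dCDH20,BBMT22}. We use the observation that a GMM estimand depends on its weighting matrix only through one composite instrument, as in \citet{And19} and \citet[Section~3.1]{CK26}. Trading bias against variance, with a lower bound from convex duality, follows \citet{Don94} and \citet{AK18}. \citet{KS25} apply that approach to bounded effect heterogeneity. Here duality matches only first moments, and the main work lies in passing from these to entire distributions.

A third concerns irregular identification. Our Gaussian estimator relies on identification at infinity \citep{Cham86,AS98}, and its rate depends on relative tail thickness, as in \citet{KT10}. Units whose regressor barely moves are central to our lower bound, as they are to the analysis of strictly exogenous panels by \citet{GP12}.

Section~\ref{sec:frame} defines the model and the risk. Section~\ref{sec:gmm} treats GMM. Section~\ref{sec:minimax} gives the minimax characterization, Section~\ref{sec:rates} evaluates it, and Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

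\section{Framework}\label{sec:frame}

\subsection{Setup and assumptions}

We observe $n$ independent copies of $(X,Y)\in\R^T\times\R^T$, with $T\ge2$ fixed and
\begin{equation}\label{eq:model}
Y_t=A+BX_t+U_t,\qquad t=1,\dots,T.
\end{equation}
A \emph{structure} is a joint law $P$ of $(A,B,X,U)$. Write $X^t=(X_1,\dots,X_t)$ for histories and $W_t=X_{t+1}-X_t$ for changes. For vectors, $|\cdot|$ is the Euclidean norm and $|\cdot|_\infty$ the maximum norm. For scalars, $v^\pm=\max(\pm v,0)$. The regressor path has density $f$, and $f_t$ is the density of $X^t$.

\begin{assumption}[Smooth regressor]\label{ass:x}
Each $f_t$ is positive and continuously differentiable on $\R^t$. For some $C_0\ge1$ and all $t$, $x$, and $u>0$,
\[
|\nabla\log f_t(x)|\le C_0(1+|x|_\infty)^{C_0},\qquad
\Prob(|X|_\infty>u)\le C_0\exp(-u^{1/C_0}).
\]
\end{assumption}

\noindent Nonsingular Gaussian laws and their finite mixtures qualify. Neither stationarity nor a Markov property is required. Assumption~\ref{ass:x} is maintained throughout. We consider a weak and a strong restriction on the errors.

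\begin{assumption}[Sequential exogeneity]\label{ass:weak}
For every $t$, $\E[U_t\mid X^t]=0$ and $\E[U_t^2\mid X^t]\le\sigma^2$.
\end{assumption}

\begin{assumption}[Known error density]\label{ass:strong}
For every $t$, $U_t$ has density $g$ and is independent of $(A,B,X^t,U^{t-1})$.
\end{assumption}

\noindent Let $\cP$ be the set of structures with $X\sim f$ and $|B|\le1$ that satisfy Assumption~\ref{ass:weak}. Define $\cP_g$ in the same way with Assumption~\ref{ass:strong}. Any known bound on $|B|$ can be normalized to one. In both classes, $X_{t+1}$ may depend on $(A,B,X^t,Y^t)$ in any way consistent with $f$.

Call $g$ \emph{regular} if it has mean zero and variance at most $\sigma^2$, and either $g$ is normal or $\log g$ is Lipschitz. The second case includes logistic, Laplace, and finite-variance Student densities. For regular $g$, $\cP_g\subset\cP$.

\subsection{Convex averages and risk}

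A convex average of the slopes is a ratio $\E[vB]/\E[v]$ with $v\ge0$ and $0<\E[v]<\infty$. Every such ratio lies in $I(P)=[\operatorname{ess\,inf}B,\operatorname{ess\,sup}B]$.

\begin{definition}[Minimax risk]
For a class $\mathcal Q$ of structures,
\[
R_n(\mathcal Q)=\inf_{\hat\beta}\sup_{P\in\mathcal Q}\E_P\bigl[\operatorname{dist}(\hat\beta,I(P))\bigr],
\]
where the infimum is over all estimators, including those that use knowledge of $f$ and $g$.
\end{definition}

\noindent If $B\ge\delta>0$ for all units, a nonpositive estimate incurs a loss of at least $\delta$. A small risk therefore guarantees the correct sign, with high probability, whenever the slopes share a sign and are large relative to that risk.

We write $a_n\lesssim b_n$ if $a_n\le C(\log n)^Cb_n$ for all large $n$, where $C$ depends only on $(T,f,g,\sigma)$.

\section{The weights behind difference GMM}\label{sec:gmm}

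An \emph{instrument} is a vector $h=(h_1(X^1),\dots,h_{T-1}(X^{T-1}))$ with $\|h\|^2=\sum_t\E[h_t^2]<\infty$. Instruments form a Hilbert space $\cH$. Define the \emph{weight} of $h$ by
\[
c_h=\sum_{t=1}^{T-1}h_t(X^t)\,W_t .
\]
Differencing \eqref{eq:model} gives
\begin{equation}\label{eq:iv}
\sum_t h_t\,(Y_{t+1}-Y_t)=c_hB+u_h,\qquad u_h=\sum_th_t\,(U_{t+1}-U_t),
\end{equation}
and $\E[u_h]=0$ on $\cP$. The IV estimand of $h$ is thus $\E[c_hB]/\E[c_h]$.

Difference GMM starts from a finite list $h^{(1)},\dots,h^{(k)}\in\cH$ and the moment conditions
\begin{equation}\label{eq:moments}
\E\Bigl[\sum_th^{(i)}_t\,(Y_{t+1}-Y_t-\beta W_t)\Bigr]=0,\qquad i=1,\dots,k.
\end{equation}
The usual list consists of lagged levels of the regressor, one period at a time. Let $v=(c_{h^{(1)}},\dots,c_{h^{(k)}})'$, and suppose that the first stage $\pi=\E[v]$ is nonzero.

\begin{proposition}[Sign reversal under every weighting matrix]\label{prop:gmm}\leavevmode
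\begin{enumerate}[label=(\alph*)]
\item For $P\in\cP$ and a positive definite weighting matrix $\Omega$, the GMM estimand is $\E[cB]/\E[c]$ with $c=\pi'\Omega v$.
\item For every nonzero $h\in\cH$, $\Prob(c_h<0)>0$.
\item There are $\delta>0$ and $P\in\cP_g$ such that $B\ge\delta$ almost surely and all conditions in \eqref{eq:moments} hold at $\beta=-\delta$. Here $g$ is any regular density.
\end{enumerate}
\end{proposition}

\noindent In the population of part (c), one-step, two-step, and continuously updated GMM share the estimand $-\delta$, and the overidentifying restrictions are true. A uniformly consistent IV procedure must therefore let the instrument vary with the sample size.

\section{The best attainable rate}\label{sec:minimax}

\subsection{Negative weight and sampling noise}

Although negative weight cannot be eliminated, it can often be made small. For $h\in\cH$, let $\hat\beta_h$ be the sample mean of the left side of \eqref{eq:iv} divided by the sample mean of $c_h$, projected onto $[-1,1]$. Set $\hat\beta_h=0$ if the denominator vanishes.

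\begin{lemma}[Risk of an instrument]\label{lem:upper}
Suppose $\E[c_h]>0$, and let $\beta_h^+=\E[c_h^+B]/\E[c_h^+]$. Uniformly over such $h$ and over $P\in\cP$,
\[
\E_P|\hat\beta_h-\beta_h^+|\lesssim\frac{\E[c_h^-]+n^{-1/2}\|h\|}{\E[c_h]}.
\]
\end{lemma}

\noindent The target $\beta_h^+$ is a convex average whose weights are observed unit by unit. The bound does not involve the outcome, so it can be optimized from the regressor distribution alone.

\begin{definition}[IV frontier]
\[
\omega_n=\min\Bigl\{1,\ \inf_{h\in\cH:\ \E[c_h]>0}\frac{\E[c_h^-]+n^{-1/2}\|h\|}{\E[c_h]}\Bigr\}.
\]
\end{definition}

\subsection{The minimax characterization}

\begin{proposition}[The IV frontier is the minimax rate]\label{prop:minimax}
For every $T\ge2$, every $f$ satisfying Assumption~\ref{ass:x}, and every regular $g$,
\[
\omega_n\lesssim R_n(\cP_g)\le R_n(\cP)\lesssim\omega_n .
\]
\end{proposition}

\noindent The same rate holds for every class between $\cP_g$ and $\cP$. Conditioning on the heterogeneity, ruling out serial correlation, imposing homoskedasticity, and specifying the error density together gain at most a power of $\log n$. The proof exhibits two structures that no test can reliably separate. One has a common negative slope and a strictly exogenous regressor. The other has feedback and two slopes, both positive.

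\subsection{How feedback conceals heterogeneity}

The lower bound is easiest to describe through the conditional mean $\mu_t=A+BX_t$, which jumps by $BW_t$ between periods. Given functions $j_t=j_t(X^{t+1})$, let $P^j$ be the law of $(X,Y)$ generated by
\begin{equation}\label{eq:jump}
\mu_{t+1}=\mu_t+j_t,\qquad Y_t=\mu_t+U_t,
\end{equation}
where $X\sim f$, each of $\mu_1,U_1,\dots,U_T$ has density $g$, and all are independent. The choice $j_t=\beta W_t$ is a random effects model with common slope $\beta$.

The next lemma reproduces $P^j$ with a population whose slopes are $0$ and $M$. Its input $a(x)$ is, approximately, the share of units with slope $M$ among those with regressor path $x$. Write $a_t=\E[a(X)\mid X^t]$. Where $a_t>0$, let $k_t(\cdot\mid x^t)$ be the conditional density of $W_t$ given $X^t$ under the measure $a(x)f(x)\,dx$.

\begin{lemma}[Matching mean jumps suffices]\label{lem:hide}
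Let $\log g$ be $1$-Lipschitz, $L\ge1$, and $0<\eta\le1$. There is $c_T\in(0,1/2]$, depending only on $T$, for which the following holds whenever
\[
0<M\le c_TL^{-1}(\eta/L)^{T-1}.
\]
Let $a:\R^T\to[0,1/4]$ vanish unless $\max_t|W_t|\le L$. Suppose that, for each $t<T$:
\begin{enumerate}[label=(\roman*)]
\item where $a_t>0$, there is a probability kernel $\nu_t$ with
\[
k_t(w\mid x^t)\ge(4\eta)^{-1}\,\nu_t([w-\eta,w+\eta]\mid x^t);
\]
\item $|j_t|\le ML$ and $\E[\,|j_t|\mid X^t]\le3MLa_t$;
\item $\E[j_t\mid X^t]=M\,\E[a(X)W_t\mid X^t]$.
\end{enumerate}
Then some structure in $\cP_g$ with $B\in\{0,M\}$ and $\Prob(B=M)=\E[a(X)]$ generates exactly the observed law $P^j$.
\end{lemma}

\noindent Condition (iii) equates the mean jumps of the two populations, which is all that difference moments can detect. Condition (i) gives the units with slope $M$ some room to vary their next regressor value. The proof uses that room, as a function of past outcomes, to cancel every other difference between the two laws. Taking $j=0$ gives an identification result.

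\begin{corollary}[Homogeneity cannot be verified]\label{cor:id}
Let $g$ be regular with $\log g$ Lipschitz. For every $T\ge2$, the random effects model \eqref{eq:jump} with slope zero, after a rescaling of $\mu_1$, is observationally equivalent to a structure in $\cP_g$ with $B\ge0$ and $0<\Prob(B>0)<1$. Neither the mean nor the variance of $B$ is point identified in $\cP_g$.
\end{corollary}

\section{Evaluating the rate}\label{sec:rates}

\subsection{The density of stayers}

An instrument is a bet on the direction in which the regressor will move, and the unit receives negative weight if the bet loses. Paths that stay close to their current value can make any bet lose. Their conditional density is
\[
s_t(x^t)=\frac{f(x_1,\dots,x_t,x_t,\dots,x_t)}{f_t(x^t)} .
\]
Let $\Pi(\varepsilon)=\max_{t<T}\Prob(s_t(X^t)<\varepsilon)$ measure the share of histories after which staying is unlikely.

\begin{proposition}[Stayer bound]\label{prop:stayers}
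If $\varepsilon_n\in(0,1]$ and $n\varepsilon_n^2\,\Pi(\varepsilon_n)\le1$, then $\varepsilon_n\lesssim\omega_n$.
\end{proposition}

\noindent Informally, a bias below $\varepsilon$ requires restricting attention to about $n\Pi(\varepsilon)$ units. The hypothesis says that the resulting standard error is at least $\varepsilon$.

\subsection{Gaussian regressors}

Let $X$ be Gaussian with arbitrary mean and nonsingular covariance. Write $W^{t+}=(W_t,\dots,W_{T-1})'$ and
\[
\rho=\max_{t<T}\ \max_{\alpha\ne0,\ \lambda\ne0}\operatorname{Corr}(\alpha'X^t,\lambda'W^{t+})\in[0,1).
\]

\begin{definition}[Canonical tail estimator]\label{def:tail}
Split the sample in half. On the first half, compute the sample analog $\hat\rho$ and maximizers $(t,\alpha,\lambda)$. Scale $\lambda=(\lambda_t,\dots,\lambda_{T-1})'$ so that $\lambda'W^{t+}$ has sample variance one. Let $\zeta$ be $\alpha'X^t$ standardized by its sample mean and standard deviation. Set
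\[
\tau=\Bigl(2\,\frac{1-\hat\rho^2}{1+\hat\rho^2}\,\log n\Bigr)^{1/2},\qquad
h_s=\begin{cases}\lambda_s\ind\{\zeta\ge\tau\},&s\ge t,\\0,&s<t.\end{cases}
\]
The estimator is $\hat\beta_h$ computed on the second half.
\end{definition}

\begin{proposition}[Gaussian minimax exponent]\label{prop:gauss}
For every regular $g$, both $R_n(\cP_g)$ and $R_n(\cP)$ equal
\[
n^{-\rho^2/(1+\rho^2)+o(1)} .
\]
If $\rho>0$, the canonical tail estimator satisfies
\[
\sup_{P\in\cP}\E_P|\hat\beta_h-\beta_h^+|\le n^{-\rho^2/(1+\rho^2)+o(1)}.
\]
\end{proposition}

\noindent The estimator requires no knowledge of the regressor's mean or covariance, or of the error distribution. Its target is a convex average over a tail group that shrinks as $n$ grows. The lower bound shows that no other convex target permits a better exponent. Since $\rho<1$, the exponent is below $1/2$ in every Gaussian design.

With two periods, $\rho^2$ is the $R^2$ from regressing $X_2-X_1$ on $X_1$. The estimator is then the mean change in the outcome divided by the mean change in the regressor, among units with an extreme value of $X_1$.

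\subsection{Persistence and panel length}

Let $X$ be a stationary Gaussian AR(1) process with autocorrelation $\theta\in(-1,1)$, standardized to mean zero and variance one. Multiplying its transition densities gives
\[
s_t(x^t)\propto\exp\Bigl\{-\frac{(T-t)(1-\theta)}{2(1+\theta)}\,x_t^2\Bigr\}.
\]
Comparison with \eqref{eq:xi} in the Appendix shows that $\rho^2/(1-\rho^2)=(T-1)(1-\theta)/(1+\theta)$. The minimax exponent is therefore
\[
\frac{(T-1)(1-\theta)}{2(T-1)(1-\theta)+1+\theta}.
\]
Table~\ref{tab:rates} evaluates this formula. The exponent is close to $1/2$ only when $T$ is large relative to $(1+\theta)/(1-\theta)$.

\begin{table}[ht]
\centering
\caption{Minimax exponent for a Gaussian AR(1) regressor}\label{tab:rates}
\medskip
\begin{tabular}{lcccc}
\toprule
 & $\theta=0$ & $\theta=0.5$ & $\theta=0.9$ & $\theta=0.95$\\
\midrule
$T=2$  & 0.333 & 0.200 & 0.048 & 0.024\\
$T=5$  & 0.444 & 0.364 & 0.148 & 0.085\\
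$T=10$ & 0.474 & 0.429 & 0.243 & 0.158\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:concl}

Can a short panel get the sign right? It can when the slopes share a sign and exceed the IV frontier $\omega_n$ in magnitude, and it cannot do so uniformly below that frontier, up to logarithmic factors in both cases. Changing the weighting matrix does not remove sign reversals, and knowing the error distribution does not move the frontier. In practice, the weights $c_h$ can be computed from the regressor alone, so the share of negative weight can be reported next to any estimate based on \eqref{eq:moments}.

Our results concern one regressor with a smooth density of full support, and they leave the logarithmic factors undetermined. The lower bound carries over to any model that contains ours, such as one with time effects. It does not cover the pure autoregression, where the researcher knows that $X_{t+1}=Y_t$ and the feedback rule is no longer free.

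\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Proofs}

The letter $C$ denotes constants that may change from line to line and never depend on $n$, $h$, or $P$. We write $\|\cdot\|_2$ for the $L^2$ norm of a random variable.

Outside the proofs of Lemma~\ref{lem:hide} and Corollary~\ref{cor:id}, $L$ and $\eta$ are chosen as follows. By Assumption~\ref{ass:x}, there is $L\ge12$ with $L\lesssim1$ and $\Prob(|X|_\infty>L/4)\le n^{-2}$. Put $\chi=\ind\{|X|_\infty\le L/4\}$ and $W=(W_1,\dots,W_{T-1})$. Since $\E|W|^4<\infty$,
\begin{equation}\label{eq:tail}
\bigl\||W|(1-\chi)\bigr\|_2\le Cn^{-1/2}.
\end{equation}
There is also $\eta\in(0,1/T]$ with $1/\eta\lesssim1$ such that, for every $t$,
\begin{equation}\label{eq:ratio}
\tfrac12\le f_t(x+u)/f_t(x)\le2\qquad\text{if }|x|_\infty\le L\text{ and }|u|_\infty\le T\eta .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:gmm}}

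\emph{Part (a).} By \eqref{eq:iv}, the moment vector is $\E[vB]-\beta\pi$. The GMM criterion is minimized at $\pi'\Omega\E[vB]/\pi'\Omega\pi$.

\emph{Part (b).} Let $t$ be the last index for which $h_t$ is not almost surely zero. Given $X^t$ with $h_t\ne0$, $c_h$ is a nonconstant affine function of $W_t$, whose conditional density is positive on $\R$.

\emph{Part (c).} Let $S$ be the linear span of the support of $v$. The vectors $\E[a(X)v]$, for bounded $a\ge0$, form a convex cone in $S$. If this cone were not all of $S$, some nonzero $\lambda\in S$ would satisfy $\E[a\,\lambda'v]\ge0$ for all such $a$. Then $\lambda'v$ would be a nonnegative weight that is not almost surely zero, contradicting (b).

Hence $\E[av]=-\E[v]$ for some bounded $a\ge0$. Take $A=0$, errors i.i.d.\ with density $g$ and independent of $X$, and $B=\delta(1+2a(X))$, with $\delta>0$ small enough that $B\le1$. The moment vector at $-\delta$ is $2\delta\,\E[(1+a)v]=0$. \qed

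\subsection{Proof of Lemma~\ref{lem:upper}}

Write $c=c_h$, and let $\E_n$ denote the sample mean. Note that $|c|\le|h|\,|W|$. For any unit-level variable $\xi$ with $|\xi|\le2$, \eqref{eq:tail} gives
\[
\E\bigl|\E_n[c\xi]-\E[c\xi]\bigr|\le n^{-1/2}\|c\xi\chi\|_2+2\E[\,|c\xi|(1-\chi)]\le CLn^{-1/2}\|h\|.
\]
Assumption~\ref{ass:weak} gives $\E[u_h]=0$ and $\|u_h\|_2\le C\|h\|$. By the definition of $\beta_h^+$,
\[
\bigl|\E[c(B-\beta_h^+)]\bigr|=\bigl|\E[c^-(B-\beta_h^+)]\bigr|\le2\E[c^-].
\]
Taking $\xi=B-\beta_h^+$, we obtain
\[
\E\bigl|\E_n[c(B-\beta_h^+)+u_h]\bigr|\le2\E[c^-]+CLn^{-1/2}\|h\|.
\]
On the event $\E_n[c]\ge\E[c]/2$, the error $|\hat\beta_h-\beta_h^+|$ is at most $2/\E[c]$ times the absolute value of this sample mean. Off that event the error is at most $2$. Markov's inequality with $\xi=1$ bounds the probability of the latter case by $CLn^{-1/2}\|h\|/\E[c]$. \qed

\subsection{Proof of Proposition~\ref{prop:minimax}}

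The upper bound follows from Lemma~\ref{lem:upper}, since $\beta_h^+\in I(P)$ and the estimator $0$ has loss at most one. The middle inequality holds because $\cP_g\subset\cP$. For the lower bound we use Lemma~\ref{lem:hide}, whose proof below is independent of this one. In Steps 1--3, $\log g$ is $1$-Lipschitz, and no constant depends on $g$. Put $\varepsilon=\omega_n/2$, which is positive because $\E[c_h]\le C\|h\|$.

\medskip\noindent\emph{Step 1: positive slopes that instruments cannot detect.}
By the definition of $\omega_n$, every $h\in\cH$ satisfies
\[
\min_{\varepsilon\le b(\cdot)\le1+\varepsilon}\E[b(X)c_h]=\varepsilon\E[c_h]-\E[c_h^-]\le n^{-1/2}\|h\|.
\]
Consider the set of vectors $(\E[bW_t\mid X^t])_{t<T}\in\cH$ with $\varepsilon\le b\le1+\varepsilon$. It is convex. It is also weakly compact, being the image of a weak-star compact subset of $L^\infty$ under a continuous linear map. Let $e$ be its element of least norm. Every element has inner product at least $\|e\|^2$ with $e$, so the display with $h=e$ gives $\|e\|\le n^{-1/2}$. Thus there is $b$ with $\varepsilon\le b\le2$ and
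\begin{equation}\label{eq:dual}
|\E[bc_h]|\le n^{-1/2}\|h\|\qquad\text{for all }h\in\cH .
\end{equation}

\medskip\noindent\emph{Step 2: smoothing.}
Let $N$ be an independent random walk with $N_1=0$ and increments uniform on $[-\eta,\eta]$. Then $|N|_\infty\le T\eta\le1$. Define
\[
q(x)=b(x)f(x)\ind\{|x|_\infty\le L/3\},\qquad \tilde b(x)=\E[q(x-N)]/f(x).
\]
The function $\tilde b$ vanishes unless $|x|_\infty\le L/2$. By \eqref{eq:ratio} and $L\ge12$,
\begin{equation}\label{eq:btilde}
\varepsilon\chi/2\le\tilde b\le4 .
\end{equation}
The last increment $N_{t+1}-N_t$ is independent of $N^t$. Hence, under the measure $\tilde bf$, the conditional law of $W_t$ given $X^t$ is a mixture of uniform laws on intervals of length $2\eta$.

For square-integrable $h_t$, put $\bar h_t(x^t)=\ind\{|x^t|_\infty\le L/3\}\,\E[h_t(x^t+N^t)]$. Jensen's inequality and \eqref{eq:ratio} give $\|\bar h_t\|_2\le\sqrt2\,\|h_t\|_2$. Because $N_{t+1}-N_t$ has mean zero,
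\[
\E[\tilde b\,h_tW_t]=\E\bigl[b\,\ind\{|X|_\infty\le L/3\}\,\bar h_tW_t\bigr].
\]
By \eqref{eq:dual} and \eqref{eq:tail}, this is at most $Cn^{-1/2}\|h_t\|_2$ in absolute value. Therefore
\begin{equation}\label{eq:drift}
\tilde e_t:=\E[\tilde bW_t\mid X^t]\quad\text{satisfies}\quad\|\tilde e_t\|_2\le Cn^{-1/2}.
\end{equation}

\medskip\noindent\emph{Step 3: the two structures.}
Let $M=c_1L^{-1}(\eta/L)^{T-1}$, where the constant $c_1\in(0,c_T]$ is fixed below. Put $\delta=M\varepsilon/64$, $\chi_{t+1}=\E[\chi\mid X^{t+1}]$, and
\[
a=\frac{\tilde b}{16}-\frac{\varepsilon\chi}{64},\qquad
j_t=\frac{M\tilde e_t}{16}-\delta\chi_{t+1}W_t .
\]
We check the hypotheses of Lemma~\ref{lem:hide}. By \eqref{eq:btilde},
\[
\varepsilon\chi/64\le\tilde b/32\le a\le\tilde b/16\le1/4 .
\]
In particular, $a$ vanishes unless all $|W_t|\le L$. Conditional densities under $af$ are at least half of those under $\tilde bf$, which gives (i). The same inequalities give $|j_t|\le ML(2a_t+a_{t+1})$, which gives (ii). Iterated expectations give (iii). So $P^j$ is generated by a structure in $\cP_g$ with slopes in $\{0,M\}$.

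Compare $P^j$ with $P^{j^0}$, where $j^0_t=-\delta W_t$. The latter is generated by the structure with $B=-\delta$ and $A=\mu_1+\delta X_1$. By \eqref{eq:drift}, \eqref{eq:tail}, and Jensen's inequality,
\[
\|j_t-j_t^0\|_2\le M\|\tilde e_t\|_2+\delta\|(1-\chi_{t+1})W_t\|_2\le CMn^{-1/2}.
\]
Let $H$ be the $L^2$ distance between square roots of densities. Since $|(\sqrt g)'|\le\sqrt g/2$, a shift of $g$ by $u$ moves it by at most $|u|/2$ in this distance. The square $H^2$ is subadditive over products and does not increase under marginalization. Conditioning on $(\mu_1,X)$ therefore gives
\[
H^2(P^j,P^{j^0})\le\frac T4\,\E\Bigl(\sum_t|j_t-j^0_t|\Bigr)^2\le\frac{CM^2}{n}.
\]
Total variation is bounded by $H$. For small $c_1$, the two $n$-sample laws are thus within $1/4$ in total variation.

Add $\delta X_t/2$ to $Y_t$ in both structures. This leaves the distance unchanged. It yields $P_0,P_1\in\cP_g$ with $B=-\delta/2$ under $P_0$ and $B\in\{\delta/2,M+\delta/2\}$ under $P_1$. The distances from any real number to $I(P_0)$ and $I(P_1)$ sum to at least $\delta$. Integrating this inequality against the minimum of the two $n$-sample densities, which is Le Cam's two-point argument, gives $R_n(\cP_g)\ge3\delta/8$. Finally, $\omega_n\lesssim\delta$ because $1/M\lesssim1$.

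\medskip\noindent\emph{Step 4: other error densities.}
If $\log g$ is $\Lambda$-Lipschitz with $\Lambda\ge1$, apply Steps 1--3 to the density of $\Lambda U_t$ and divide all outcomes by $\Lambda$. This replaces $\delta$ by $\delta/\Lambda$.

If $g$ is normal, let $g_n$ be the density whose log-derivative is that of $g$ truncated to $[-\Lambda,\Lambda]$. Taking $\Lambda=C\sqrt{\log n}$ makes the total variation distance between $g_n$ and $g$ at most $n^{-2}$. Construct $P_0$ and $P_1$ for $g_n$. Then draw the errors from $g$, keeping the initial laws and the feedback kernels. Each structure moves by at most $Tn^{-2}$ in total variation. Under $P_0$ the regressor still has density $f$.

Under $P_1$ we restore that density one period at a time. The law of $X_1$ is already correct. Suppose $X^t$ has density $f_t$. After drawing $X_{t+1}$, replace it using a maximal coupling, given $X^t$, between its current conditional law and $f_{t+1}/f_t$. The coupling uses only $X^{t+1}$ and independent randomization, so Assumption~\ref{ass:strong} is preserved. The probability of a change equals the total variation distance between the current law of $X^{t+1}$ and $f_{t+1}$. This is at most $Tn^{-2}$ plus the probabilities of earlier changes, so all changes together have probability at most $2^TTn^{-2}$.

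The resulting structures lie in $\cP_g$, and their $n$-sample laws are within $1/4+O(1/n)$ in total variation. The two-point argument again gives $\omega_n\lesssim R_n(\cP_g)$. \qed

\subsection{Proof of Lemma~\ref{lem:hide}}

In this subsection all constants, including those in $O(\cdot)$, depend only on $T$. We first show that a small change in the distribution of $\mu$ can be produced by a small change in the distribution of short jumps. In the next lemma, $m$ is the position after a jump of size $u$.

\begin{lemma}[Signed transport]\label{lem:transport}
Let $\psi>0$ be integrable on $\R$, with $\log\psi$ being $T$-Lipschitz, and let $0<\ell\le1$. Suppose that, for all $m$,
\[
|d(m)|\le\gamma\psi(m),\qquad\Bigl|\int_{-\infty}^md\Bigr|\le\gamma\ell\,\psi(m).
\]
Then there is a function $\kappa(m,u)$, vanishing for $|u|>\ell$, such that
\[
\int\kappa(m,u)\,du=d(m),\qquad\int\kappa(m+u,u)\,du=0,\qquad|\kappa(m,u)|\le\frac{C\gamma\psi(m)}{\ell}.
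\]
\end{lemma}

\begin{proof}
For $i\in\mathbb Z$, let $e_i$ be the uniform density on $J_i=[i\ell/2,(i+1)\ell/2)$, and let $F_i=\int_{-\infty}^{i\ell/2}d$. For $m\in J_i$, set
\[
K(m,m')=d(m)\,e_i(m')+F_i\,e_i(m)\{e_i(m')-e_{i-1}(m')\}.
\]
Then $K=0$ for $|m-m'|>\ell$, and $\int K\,dm'=d(m)$. Also
\[
\int K\,dm=\sum_i(F_{i+1}-F_i)e_i(m')+\sum_iF_i\{e_i(m')-e_{i-1}(m')\}=0,
\]
where each sum has finitely many nonzero terms. Since $e_i\le2/\ell$ and $|F_i|\le e^T\gamma\ell\psi(m)$ on $J_i$, we have $|K|\le C\gamma\psi(m)/\ell$. Take $\kappa(m,u)=K(m,m-u)$.
\end{proof}

\noindent The construction is explicit, so it preserves measurability in any additional parameters.

\medskip\noindent\emph{Step 1: reduction to a decomposition of densities.}
Let $p_t(m)$ be the joint density of $(\mu_t,X^t,Y^{t-1})$ in \eqref{eq:jump}, with the arguments $(x^t,y^{t-1})$ suppressed. At date $t+1$ we also display $w=x_{t+1}-x_t$. A tilde denotes multiplication by $g(y_t-m)$. With $S_t=\sum_{s<t}j_s$,
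\[
p_t(m)=f_t\,g(m-S_t)\prod_{s<t}g(y_s-m+S_t-S_s),\qquad
p_{t+1}(m;w)=\frac{f_{t+1}}{f_t}\,\tilde p_t(m-j_t).
\]
Put $\psi_t(m)=g(m)\prod_{s<t}g(y_s-m)$, whose logarithm is $t$-Lipschitz. Because $|j_s|\le ML\le1$,
\begin{equation}\label{eq:p}
p_t=f_t\psi_t\,(1+O(ML)),\qquad\tilde p_t=f_t\psi_{t+1}\,(1+O(ML)).
\end{equation}
We construct functions $r_t$ with $0\le r_t\le p_t$ and $r_1=a_1p_1$ such that
\begin{align}
\int r_{t+1}(m+Mw;w)\,dw&=\tilde r_t(m),\label{eq:flowM}\\
\int(p_{t+1}-r_{t+1})(m;w)\,dw&=(\tilde p_t-\tilde r_t)(m).\label{eq:flow0}
\end{align}

These functions define the required structure. Draw $(B,\mu_1,X_1)$ with subdensity $r_1$ on $\{B=M\}$ and $p_1-r_1$ on $\{B=0\}$, and set $A=\mu_1-BX_1$. At date $t$, draw an independent $U_t\sim g$ and set $Y_t=\mu_t+U_t$, where $\mu_t=A+BX_t$. For $t<T$, draw $W_t$ from the density
\[
\frac{r_{t+1}(\mu_t+Mw;w)}{\tilde r_t(\mu_t)}\quad\text{if }B=M,\qquad
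\frac{(p_{t+1}-r_{t+1})(\mu_t;w)}{(\tilde p_t-\tilde r_t)(\mu_t)}\quad\text{if }B=0 .
\]
These are probability densities by \eqref{eq:flowM} and \eqref{eq:flow0}. Where a denominator vanishes, use any fixed density. By induction, $(\mu_t,X^t,Y^{t-1})$ has subdensity $r_t$ on $\{B=M\}$ and $p_t-r_t$ on $\{B=0\}$. At $t=T$ these sum to $p_T$, so the observed law is $P^j$, and in particular $X\sim f$. Moreover, $\Prob(B=M)=\E[a_1]=\E[a]$.

\medskip\noindent\emph{Step 2: the induction hypothesis.}
Let $\gamma_t=(C_1L/\eta)^{t-1}ML$, where $C_1\ge1$ is a constant fixed in Step 4. Choose $c_T$ small enough that $\gamma_T\le1$ and, by \eqref{eq:p}, $p_t\ge f_t\psi_t/2$. We maintain
\begin{equation}\label{eq:ind}
|r_t-a_tf_t\psi_t|\le\gamma_t\,a_tf_t\psi_t .
\end{equation}
This holds at $t=1$. Since $a_t\le1/4$, it implies $0\le r_t\le p_t$.

Suppose \eqref{eq:ind} holds at $t<T$, and fix $(x^t,y^t)$. If $a_t=0$, then $r_t=0$. Also $a_{t+1}=0$ and, by (ii), $j_t=0$ for almost every $w$. In this case take $r_{t+1}=0$.

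If $a_t>0$, write $k=k_t(\cdot\mid x^t)$, $\nu=\nu_t(\cdot\mid x^t)$, and $\psi=a_tf_t\psi_{t+1}$. Then
\[
\tilde r_t=\psi\,(1+O(\gamma_t)),\qquad k(w)\psi=a_{t+1}f_{t+1}\psi_{t+1}.
\]
On the support of $k$ we have $|Mw|\le ML\le\gamma_t$. The provisional choice
\begin{equation}\label{eq:prov}
r^\circ(m;w)=k(w)\,\tilde r_t(m-Mw)=k(w)\psi(m)\,(1+O(\gamma_t))
\end{equation}
satisfies \eqref{eq:flowM}. To obtain \eqref{eq:flow0}, its integral over $w$ must be increased by
\[
d(m)=\E\bigl[\tilde p_t(m-j_t)-\tilde p_t(m)\bigm|X^t=x^t\bigr]
-\int k(w)\{\tilde r_t(m-Mw)-\tilde r_t(m)\}\,dw .
\]
The expectation here is over $X_{t+1}$ only.

\medskip\noindent\emph{Step 3: the size of the discrepancy.}
The function $\log\tilde p_t$ is $T$-Lipschitz. By \eqref{eq:p} and (ii), the first term of $d$ is therefore $O(ML)\psi(m)$. By \eqref{eq:prov}, the second is $O(\gamma_t)\psi(m)$. Hence $|d|\le C\gamma_t\psi$.

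Integrating, with oriented integrals, gives
\[
\int_{-\infty}^md=-\E\Bigl[\int_{m-j_t}^m\tilde p_t\Bigm|X^t=x^t\Bigr]+\int k(w)\Bigl(\int_{m-Mw}^m\tilde r_t\Bigr)dw .
\]
The two inner integrals equal
\[
j_t\,f_t\psi_{t+1}(m)\,(1+O(ML))\qquad\text{and}\qquad Mw\,\psi(m)\,(1+O(\gamma_t)).
\]
Their leading terms cancel after averaging, because (iii) says that
\[
\E[j_t\mid X^t=x^t]=Ma_t\int wk(w)\,dw.
\]
By (ii) and $|w|\le L$, the remaining terms satisfy
\[
\Bigl|\int_{-\infty}^md\Bigr|\le C\gamma_t\,ML\,\psi(m).
\]

\medskip\noindent\emph{Step 4: the correction.}
Apply Lemma~\ref{lem:transport} with $\ell=M\eta$ and $\gamma=C\gamma_tL/\eta$, and define
\[
r_{t+1}(m;w)=r^\circ(m;w)+M\int\kappa\bigl(m,M(w-w_0)\bigr)\,\nu(dw_0).
\]
The added term integrates over $w$ to $d(m)$, which gives \eqref{eq:flow0}. It contributes nothing to \eqref{eq:flowM}. Indeed, for each $w_0$, the substitution $u=M(w-w_0)$ gives
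\[
M\int\kappa\bigl(m+Mw,M(w-w_0)\bigr)\,dw=\int\kappa\bigl((m+Mw_0)+u,u\bigr)\,du=0 .
\]
By (i), the absolute value of the added term is at most
\[
C\gamma\,\psi(m)\,\eta^{-1}\nu([w-\eta,w+\eta])\le4C\gamma\,k(w)\psi(m).
\]
Together with \eqref{eq:prov}, this yields $|r_{t+1}-k\psi|\le C_1(L/\eta)\gamma_t\,k\psi$. The bounds above used only $ML\le\gamma_t\le1$, so $C_1$ depends only on $T$. This is \eqref{eq:ind} at $t+1$. \qed

\subsection{Proof of Corollary~\ref{cor:id}}

After rescaling outcomes, we may assume that $\log g$ is $1$-Lipschitz. Let $q$ be the density of a path for which $X_1,W_1,\dots,W_{T-1}$ are independent and uniform on $[-1,1]$. Since $f$ is continuous and positive, $a=\epsilon q/f$ is at most $1/4$ for small $\epsilon>0$. Each $k_t$ is uniform on $[-1,1]$, so $\E[aW_t\mid X^t]=0$. Lemma~\ref{lem:hide} applies with $L=\eta=1$ and $j=0$, and gives $\Prob(B=M)=\epsilon$. \qed

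\subsection{Proof of Proposition~\ref{prop:stayers}}

Write $\varepsilon=\varepsilon_n$ and fix $h\in\cH$. For $k<T$, define
\[
G_k=\{|X^k|_\infty\le L/4,\ s_t(X^t)\ge\varepsilon\text{ for all }t\le k\},\qquad
D_k=\E[\,|h_k|\ind_{G_k}].
\]
Consider an auxiliary law for the path. Draw $X^k$ from $f_k$. Draw $W_k$ uniformly from $[-\eta,0]$ if $h_k\ge0$, and from $[0,\eta]$ otherwise. Draw later changes independently and uniformly from $[-\eta,\eta]$.

The resulting path is within $T\eta$ of the path that stays at $X_k$. On $G_k$, \eqref{eq:ratio} therefore gives $f\ge\varepsilon f_k/2$ along it. The auxiliary density is at most $\eta^{-T}f_k$, hence at most $2\eta^{-T}f/\varepsilon$ on $G_k$. Integrating $c_h\ind_{G_k}\ge-c_h^-\ind_{G_k}$ under the auxiliary law gives
\[
\sum_{t<k}\E[h_tW_t\ind_{G_k}]-\frac\eta2D_k\ge-\frac{2\eta^{-T}}{\varepsilon}\,\E[c_h^-].
\]
For $t<k$ we have $G_k\subset G_t$, and $|W_t|\le L$ on $G_k$. Thus
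\[
D_k\le\frac{2L}{\eta}\sum_{t<k}D_t+\frac{4\eta^{-T-1}}{\varepsilon}\,\E[c_h^-],
\]
and induction on $k$ gives $\varepsilon D_k\lesssim\E[c_h^-]$, uniformly in $h$.

Now split $\E[c_h]$ according to whether $\chi=1$ and whether all $s_t\ge\varepsilon$. The Cauchy--Schwarz inequality and \eqref{eq:tail} give
\[
\E[c_h]\le L\sum_tD_t+C\|h\|\bigl\{n^{-1/2}+L\,\Pi(\varepsilon)^{1/2}\bigr\}.
\]
Multiply by $\varepsilon$ and use $\varepsilon\Pi(\varepsilon)^{1/2}\le n^{-1/2}$. For every $h$ with $\E[c_h]>0$, the result is $\varepsilon\E[c_h]\lesssim\E[c_h^-]+n^{-1/2}\|h\|$. \qed

\subsection{Proof of Proposition~\ref{prop:gauss}}

\emph{Lower bound.} Let $\Sigma_t$ be the conditional covariance of $W^{t+}$ given $X^t$. The function $s_t$ is the conditional density of $W^{t+}$ at zero, so
\begin{equation}\label{eq:xi}
s_t=\det(2\pi\Sigma_t)^{-1/2}\exp(-|\xi_t|^2/2),\qquad
\xi_t=\Sigma_t^{-1/2}\,\E[W^{t+}\mid X^t].
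\end{equation}
The vector $\xi_t$ is Gaussian. The largest eigenvalue of its covariance is
\[
\max_{\lambda\ne0}\frac{\operatorname{Var}(\E[\lambda'W^{t+}\mid X^t])}{\lambda'\Sigma_t\lambda}.
\]
Each ratio equals $R^2/(1-R^2)$ for the regression of $\lambda'W^{t+}$ on $X^t$. The maximum over $t$ is therefore $K=\rho^2/(1-\rho^2)$.

If $K>0$, the Gaussian tail bound $\Prob(|\xi_t|>u)\le\exp\{-(1+o(1))u^2/(2K)\}$ gives $\Pi(\varepsilon)\le\varepsilon^{1/K+o(1)}$ as $\varepsilon\to0$. Proposition~\ref{prop:stayers} then applies, for large $n$, to $\varepsilon_n=n^{-r}$ with any
\[
r>\frac{K}{2K+1}=\frac{\rho^2}{1+\rho^2}.
\]
If $K=0$, each $s_t$ is constant, and it applies with a small constant $\varepsilon_n$. Proposition~\ref{prop:minimax} gives the lower bound in both cases.

\medskip\noindent\emph{Upper bound.} For $\rho=0$ the bound is trivial, so let $\rho>0$. By Chebyshev's inequality, the first-half mean and covariance are within $n^{-1/4}$ of their population values, except with probability $O(n^{-1/2})$. The loss is bounded, so the exceptional event is negligible.

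Condition on a first half outside that event. All remainders below are uniform over such samples. The vector $\lambda$ is bounded and $\hat\rho=\rho+o(1)$. Put $V=\lambda'W^{t+}$. The pair $(\zeta,V)$ is Gaussian, with means $o(1)$ and $O(1)$, variances $1+o(1)$, and correlation $\rho+o(1)$. Hence
\[
\pi_n:=\Prob(\zeta\ge\tau)=n^{-(1-\rho^2)/(1+\rho^2)+o(1)} .
\]
Given $\zeta$, the variable $V$ is normal with mean $(\rho+o(1))\zeta+O(1)$ and variance $1-\rho^2+o(1)$. Since $c_h=V\ind\{\zeta\ge\tau\}$, for large $n$ we have $\E[c_h]\ge\pi_n$ and
\[
\E[c_h^-]\le\pi_n\exp\Bigl\{-(1+o(1))\frac{\rho^2\tau^2}{2(1-\rho^2)}\Bigr\}
=\pi_n\,n^{-\rho^2/(1+\rho^2)+o(1)} .
\]
Also $\|h\|\le C\pi_n^{1/2}$, so
\[
\frac{n^{-1/2}\|h\|}{\E[c_h]}\le C(n\pi_n)^{-1/2}=n^{-\rho^2/(1+\rho^2)+o(1)} .
\]
Lemma~\ref{lem:upper}, applied to the second half of the sample, completes the proof. \qed

\begin{thebibliography}{99}

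\bibitem[Ahn and Schmidt(1995)]{AS95}
Ahn, S.~C., and P.~Schmidt (1995): ``Efficient Estimation of Models for Dynamic Panel Data,'' \emph{Journal of Econometrics}, 68, 5--27.

\bibitem[Anderson and Hsiao(1982)]{AH82}
Anderson, T.~W., and C.~Hsiao (1982): ``Formulation and Estimation of Dynamic Models Using Panel Data,'' \emph{Journal of Econometrics}, 18, 47--82.

\bibitem[Andrews and Schafgans(1998)]{AS98}
Andrews, D.~W.~K., and M.~M.~A. Schafgans (1998): ``Semiparametric Estimation of the Intercept of a Sample Selection Model,'' \emph{Review of Economic Studies}, 65, 497--517.

\bibitem[Andrews(2019)]{And19}
Andrews, I. (2019): ``On the Structure of IV Estimands,'' \emph{Journal of Econometrics}, 211, 294--307.

\bibitem[Arellano and Bond(1991)]{AB91}
Arellano, M., and S.~Bond (1991): ``Some Tests of Specification for Panel Data: Monte Carlo Evidence and an Application to Employment Equations,'' \emph{Review of Economic Studies}, 58, 277--297.

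\bibitem[Arellano and Bonhomme(2012)]{AB12}
Arellano, M., and S.~Bonhomme (2012): ``Identifying Distributional Characteristics in Random Coefficients Panel Data Models,'' \emph{Review of Economic Studies}, 79, 987--1020.

\bibitem[Armstrong and Koles\'ar(2018)]{AK18}
Armstrong, T.~B., and M.~Koles\'ar (2018): ``Optimal Inference in a Class of Regression Models,'' \emph{Econometrica}, 86, 655--683.

\bibitem[Blandhol et~al.(2022)]{BBMT22}
Blandhol, C., J.~Bonney, M.~Mogstad, and A.~Torgovitsky (2022): ``When Is TSLS Actually LATE?'' NBER Working Paper 29709.

\bibitem[Bonhomme(2025a)]{Bon25a}
Bonhomme, S. (2025a): ``Back to Feedback: Dynamics and Heterogeneity in Panel Data,'' arXiv:2512.17576.

\bibitem[Bonhomme(2025b)]{Bon25b}
Bonhomme, S. (2025b): ``Unrestricted Heterogeneity in Linear Econometric Models,'' working paper.

\bibitem[Bonhomme et~al.(2025)]{BDG25}
Bonhomme, S., K.~Dano, and B.~S. Graham (2025): ``Moment Restrictions for Nonlinear Panel Data Models with Feedback,'' arXiv:2506.12569.

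\bibitem[Chamberlain(1986)]{Cham86}
Chamberlain, G. (1986): ``Asymptotic Efficiency in Semi-Parametric Models with Censoring,'' \emph{Journal of Econometrics}, 32, 189--218.

\bibitem[Chamberlain(2022)]{Cham22}
Chamberlain, G. (2022): ``Feedback in Panel Data Models,'' \emph{Journal of Econometrics}, 226, 4--20.

\bibitem[Chow and Kasahara(2026)]{CK26}
Chow, C.~P., and H.~Kasahara (2026): ``When Is GMM Actually LATE? Weighting Matrices and Causal Interpretation in Overidentified IV,'' arXiv:2604.07131.

\bibitem[de~Chaisemartin and D'Haultf{\oe}uille(2020)]{dCDH20}
de~Chaisemartin, C., and X.~D'Haultf{\oe}uille (2020): ``Two-Way Fixed Effects Estimators with Heterogeneous Treatment Effects,'' \emph{American Economic Review}, 110, 2964--2996.

\bibitem[Donoho(1994)]{Don94}
Donoho, D.~L. (1994): ``Statistical Estimation and Optimal Recovery,'' \emph{Annals of Statistics}, 22, 238--270.

\bibitem[Graham and Powell(2012)]{GP12}
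Graham, B.~S., and J.~L. Powell (2012): ``Identification and Estimation of Average Partial Effects in `Irregular' Correlated Random Coefficient Panel Data Models,'' \emph{Econometrica}, 80, 2105--2152.

\bibitem[Khan and Tamer(2010)]{KT10}
Khan, S., and E.~Tamer (2010): ``Irregular Identification, Support Conditions, and Inverse Weight Estimation,'' \emph{Econometrica}, 78, 2021--2042.

\bibitem[Kwon and Sun(2025)]{KS25}
Kwon, S., and L.~Sun (2025): ``Estimating Treatment Effects Under Bounded Heterogeneity,'' arXiv:2510.05454.

\bibitem[Lee(2026)]{Lee26}
Lee, W. (2026): ``Identification and Estimation of Dynamic Random Coefficient Models,'' arXiv:2505.01600.

\bibitem[Marx et~al.(2024)]{MTT24}
Marx, P., E.~Tamer, and X.~Tang (2024): ``Heterogeneous Treatment Effects via Dynamic Panel Data Methods,'' arXiv:2410.19060.

\bibitem[Tang and Yu(2026)]{TY26}
Tang, X., and P.~Yu (2026): ``Estimation of Random-Coefficient Dynamic Panel Data Models with a Fixed $T$,'' arXiv:2608.23988.

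\end{thebibliography}

\end{document}
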